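# Weak Variable-Length Source Coding with Uncertain Priors: Common Randomness and Infinite Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** No lossless code is universal for all finite-entropy sources on a countably infinite alphabet, so some prior knowledge is indispensable. We consider the model of Juba, Kalai, Khanna and Sudan, in which the encoder knows the source and the decoder knows it only within a factor $2^\Delta$. With unlimited common randomness, the redundancy on every alphabet is about $\Delta$ bits under a small error probability, and about $2\Delta$ bits without error. We prove that these values are out of reach when common randomness is scarce.

For an alphabet of size $N$ and $\rho$ common bits, let $\eta=(\log\log N-\rho)^+$. The small-error minimax redundancy equals $\Delta+\eta$, up to $O(\log\Delta)$, whenever $\eta\le\Delta$. On a countably infinite alphabet, every code with discrete common randomness, even of infinite entropy, pays at least $2\Delta-O(\log\Delta)$ with small error and $3\Delta-O(\log\Delta)$ without error. Allowing a vanishing Hamming distortion does not remove the loss. The converses hold for arbitrary encoders and combine a fixed-point argument with a maximal correlation inequality.

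**Index Terms:** Universal source coding, countably infinite alphabets, weak source coding, uncertain priors, common randomness, maximal correlation.

## I. Introduction

Universal source coding asks how many extra bits are needed when the source is not known exactly [1]. On a countably infinite alphabet, no lossless code serves all finite-entropy memoryless sources [2], [3]. A summable envelope known to both terminals restores universality [4].

Building on the weak variable-length codes of Han [5], Silva and Piantanida [6] showed that a vanishing Hamming distortion also restores it, provided the distortion is controlled source by source. For a uniform guarantee over an envelope class, they found that summability is again necessary. Uniform guarantees therefore depend on prior knowledge, and in [4], [6] both terminals hold exactly the same knowledge.

Juba et al. [7] dropped that assumption. Their encoder knows the source $P$, and their decoder has a prior $Q$ with $2^{-\Delta}Q\le P\le2^\Delta Q$. The decoder thus has a summable envelope, $2^\Delta Q$, which the encoder does not know. Mismatch of this type also occurs when two machines evaluate the same learned model [8]. The codes of [7], [9], based on [10], have nearly optimal redundancy on every alphabet, but they use an unlimited common random string.

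It has remained unclear how much of this randomness is needed. Haramaty and Sudan [11] gave a deterministic code of length $O(H(P)+\Delta+\log\log N)$ on $N$ symbols, and asked whether a dependence on $N$ is necessary. Braverman and Juba [9] also left such lower bounds open. The existing converses cover other situations:

- Those of [9] allow unlimited randomness and do not grow with $N$.
- Those of [11], [12] concern encoders that inspect only the most likely symbols.
- Those of Bauwens and Zimand [13] concern encoders that see no prior.

Imperfectly shared randomness is studied in [14], and randomness for uncertain functions in [15].

The difficulty is that the encoder sees $P$. It knows every symbol that the decoder might confuse with the true one, and it can adapt its codeword to them. The codeword may also depend arbitrarily on the smallest probabilities in $P$.

### A. Contributions

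Theorems 2 and 3 determine the trade-off between redundancy and common randomness, up to $O(\log\Delta)$, whenever at most $\Delta$ of the $\log\log N$ required bits are missing. Each missing bit costs one bit of redundancy. When more are missing, and in particular for every discrete seed on an infinite alphabet, the redundancy at least doubles. To our knowledge, this is the first published-model converse for unrestricted encoders that depends on the alphabet size.

Theorem 4 shows that bounded relative entropy between the priors does not prevent a loss of order $\Delta$. Theorem 5 treats lossless codes and locates the required randomness at $\log\log N\pm2\Delta$ bits. Corollary 2 treats the almost lossless criterion of [6].

The converses rest on one construction. We add to the prior a random perturbation of small mass, whose law is chosen by Brouwer's theorem. Under this law, inserting a further light component barely changes the law of the codeword. The two terminals receive close but weakly correlated perturbations, so a short codeword cannot exploit their realization. The encoder then behaves like a fixed hash function, and a counting argument applies.

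### B. Organization of the Paper

Section II sets up the model. Sections III, IV and V treat weak, lossless and almost lossless codes. Section VI states what remains open. Section VII contains the main proofs, and the Appendix the supporting ones.

### C. Basic Notation

Logarithms have base 2. We write $H$ for entropy, $\mathcal D$ for relative entropy and $t^+=\max\{t,0\}$. For a string $y$, $|y|$ is its length. For a nonnegative vector $v$, $|v|$ is its total mass. Vector inequalities are coordinatewise, $\mathbf 1_A$ is the indicator of $A$, and $\mathbf 1$ is the all-ones vector. All constants in $O(\cdot)$ are absolute.

## II. Preliminaries

Let $\mathcal X$ be an alphabet of size $N$, finite or countably infinite.

**Definition 1.** Nonnegative vectors $v,w$ are *$\Delta$-close* if $2^{-\Delta}w\le v\le2^\Delta w$.

**Definition 2.** A *code* consists of a seed $S$, an encoder and a decoder. The seed is independent of the source and known to both terminals. Given $(P,x,S)$, the encoder outputs a finite binary string $Y$, possibly using private randomness. Given $(Q,Y,S)$, the decoder outputs a symbol $\hat X$.

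The code has *error $\epsilon$* if $\Pr[\hat X\ne X]\le\epsilon$ for all $\Delta$-close distributions $P,Q$, where $X\sim P$. Its *redundancy* is
$$\sup_{P:\,H(P)<\infty}\big(\mathbb E|Y|-H(P)\big).$$

As in [7], [9], [11], no prefix condition is imposed. The converses therefore cover prefix-free codes too.

A *$\rho$-bit seed*, for an integer $\rho\ge0$, takes at most $2^\rho$ values. For finite $N$, let $R_\epsilon$ be the infimum of the redundancy over codes with error $\epsilon$ and a $\rho$-bit seed. Define the *randomness deficit*
$$\eta:=(\log\log N-\rho)^+.$$
For $N=\infty$, the infimum defining $R_\epsilon$ runs over all seeds with countably many values, and we put $\eta=\infty$.

An *unlimited seed* is an infinite sequence of fair bits. It provides the benchmark.

**Theorem 1** ([7], [9]). *With an unlimited seed, redundancy $2\Delta+2$ is achievable with error $0$, and redundancy $\Delta+\log(1/\epsilon)+1$ is achievable with error $\epsilon>0$.*

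For small $\epsilon$, the leading terms cannot be improved [9].

**Standing assumption.** In all lower bounds, $\Delta$ exceeds a sufficiently large absolute constant and $N\ge2^{4\Delta}$.

## III. Weak Variable-Length Coding with Limited Randomness

The main result is the following converse.

**Theorem 2 (Converse).** *For every $\epsilon\in[0,1)$,*
$$R_\epsilon\ge(1-\epsilon)\big(\Delta+\min\{\Delta,\eta\}\big)-O(\log\Delta).$$

**Theorem 3 (Achievability).** *For finite $N\ge2$ and $\epsilon\in(0,1/2]$,*
$$R_\epsilon\le\Delta+\eta+2\log(1/\epsilon)+O(1).$$

The proofs are in Sections VII-A and VII-B. Taking $\epsilon=1/\Delta$ gives the trade-off.

**Corollary 1.** *Let $\epsilon=1/\Delta$.*

*i) If $\eta\le\Delta$, then $|R_\epsilon-\Delta-\eta|=O(\log\Delta)$.*

*ii) If $\eta\ge\Delta$, and in particular if $N=\infty$, then $R_\epsilon\ge2\Delta-O(\log\Delta)$.*

Three consequences deserve mention.

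1. Reaching the benchmark $\Delta+O(\log\Delta)$ takes $\log\log N-O(\log\Delta)$ common bits, and that many suffice.
2. With no common randomness and $\log\log N\le\Delta\le\frac14\log N$, the redundancy is $\Delta+\log\log N$ up to $O(\log\Delta)$. In this range an additive $\log\log N$ term is necessary, with coefficient one.
3. The encoder of Theorem 3 uses only the number $P(x)$. When $\eta\le\Delta$, knowing the rest of $P$ saves at most $O(\log\Delta)$ bits.

### A. Priors Close in Relative Entropy

The classical cost of a wrong prior is $\mathcal D(P\|Q)$. With limited randomness, the worst-case likelihood ratio matters even when this divergence is bounded.

**Theorem 4.** *Let $0<\epsilon<1/2$, and require error $\epsilon$ only for $\Delta$-close pairs with $\mathcal D(P\|Q)\le5$.*

*i) An unlimited seed achieves redundancy $O(1/\epsilon)$, for all $\Delta$ and $N$.*

*ii) With a $\rho$-bit seed, or any discrete seed when $N=\infty$, the redundancy is at least $(\frac12-\epsilon)\min\{\Delta,\eta\}-O(\log\Delta)$.*

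Section VII-C gives the proof. On an infinite alphabet, the ratio between the two redundancies is thus unbounded as $\Delta$ grows.

## IV. Lossless Coding

**Theorem 5.** *We have*
$$R_0\ge2\Delta+\min\{\Delta,(\eta-\Delta)^+\}-O(\log\Delta).$$
*For finite $N\ge2$, we also have*
$$R_0\le2\Delta+(\log\log N+2\Delta-\rho)^++O(1).$$

See Section VII-D for the proof. The performance of [7] is attained, up to a constant, when $\rho\ge\log\log N+2\Delta$. If $\rho\le\log\log N-2\Delta$, or if $N=\infty$ and the seed is discrete, the redundancy is at least $3\Delta-O(\log\Delta)$.

## V. Almost Lossless Block Coding

Fix $\delta>0$. For each $n$, let the two terminals hold arbitrary $n\delta$-close distributions on $\mathcal X^n$. Call a sequence of codes *uniformly almost lossless* if its expected normalized Hamming distortion tends to zero uniformly over these pairs. Let $r_n$ be the redundancy of the $n$th code divided by $n$.

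**Corollary 2.**

*i) If $\mathcal X$ is finite, there are uniformly almost lossless codes with no seed and $\limsup r_n\le\delta$. With an unlimited seed, this holds for countably infinite $\mathcal X$ too.*

*ii) If $\mathcal X$ is countably infinite, all uniformly almost lossless codes with discrete seeds satisfy $\liminf r_n\ge2\delta$.*

This is proved in Section VII-E. The sources here are general sources as in [5], and the ones used in the converse are not memoryless.

## VI. Summary and Concluding Remarks

Optimal coding with uncertain priors needs about $\log\log N$ common random bits. On a countably infinite alphabet, no discrete seed suffices under the weak, lossless or almost lossless criterion.

For $\eta>\Delta$ we have not determined $R_\epsilon$. In particular, we do not decide whether it is finite for $N=\infty$ and fixed $\Delta$. The question in [11] of a deterministic code of length $O(H(P)+\Delta)$, with an unspecified multiplicative constant, therefore remains open. Our argument stops at an extra $\Delta$ bits because the maximal correlation in Lemma 2 is of order $2^{-\Delta/2}$.

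## VII. Proofs of the Main Results

### A. Theorem 2

#### 1) Preliminaries

Fix a symbol $0\in\mathcal X$ and let $\mathcal X'=\mathcal X\setminus\{0\}$. Put
$$\theta=1-1/\Delta,\qquad\Phi(v)=\sum_xv(x)^\theta.$$
The functional $\Phi$ is monotone and subadditive, and $\Phi(tv)=t^\theta\Phi(v)$. We also use three elementary facts:

- $|v|\le\Phi(v)$ whenever $\Phi(v)\le1$.
- $t^\theta\le2t$ for $t\ge2^{-\Delta}$.
- $H(P)\le\Delta\log\Phi(P)$, since the right side is the Rényi entropy of order $\theta<1$.

Choose integers $J\ge2$ and $M\ge1$, and a real $a\ge2^{-\Delta}$, such that
$$J\le\frac{2^\Delta}{8\Delta^4},\qquad m:=JMa\le\frac{2^\Delta}{32\Delta^5}.\tag{1}$$
Define
$$L=\left\lfloor\log\Big(\frac{J}{8\Delta^2}\min\big\{M2^\Delta,\ \max\{M,2^\eta\}\big\}\Big)\right\rfloor.\tag{2}$$
By (1), $JM\le2^{2\Delta}/32$, and hence $L\le3\Delta$.

**Definition 3.** A *test triple* $(x,P,Z)$ consists of a symbol $x\in\mathcal X'$, a distribution $P$ on $\mathcal X$ and a nonnegative vector $Z$ on $\mathcal X'$ such that:

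- the restriction of $P$ to $\mathcal X'$ is $\Delta$-close to $Z$;
- $P(x)\ge1-2/\Delta$, $\ 1/\Delta\le P(0)\le2/\Delta$ and $H(P)\le8$;
- $Z(x)\ge a$ and $\Phi(Z)\le4m$.

For a test triple, $Y$ denotes the encoder's output on input $(P,x,S)$.

**Lemma 1.** *Let $L\ge1$. Consider an encoder with a $\rho$-bit seed, or with a discrete seed if $N=\infty$. Suppose that some map $\psi$ satisfies*
$$P(x)\Pr[\psi(Z,Y,S)\ne x]\le\epsilon\tag{3}$$
*for every test triple. Then the redundancy is at least $(1-\epsilon-1/J)L-O(1)$.*

The lemma is proved in Section VII-F.

#### 2) Proof of Theorem 2

Take $M=1$, $J=\lfloor2^\Delta/(8\Delta^4)\rfloor$ and $a=1/(8J)$, so that $m=1/8$. Then (1) holds and
$$L\ge\Delta+\min\{\Delta,\eta\}-O(\log\Delta).$$

Every test triple has $|Z|\le1/2$. Complete $Z$ to a distribution $Q$ by placing the remaining mass on $0$. Since $Q(0)\in[1/2,1]$ and $P(0)\in[1/\Delta,2/\Delta]$, the distributions $P$ and $Q$ are $\Delta$-close.

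Let $\psi(Z,\cdot,\cdot)$ be the decoder with prior $Q$, and define $\psi$ arbitrarily if $|Z|>1/2$. The error requirement gives (3). Lemma 1 yields the theorem, because $L/J=O(1)$. ∎

### B. Theorem 3

We decode from a lossless expander, following the connection between condensers and invertible fingerprints in [13].

Decrease $\epsilon$ by a factor of at most two so that it is a power of two. Let $W_0$ be the least power of two with $\epsilon W_0\ge\log N+2$, and let $b=\log(1/\epsilon)+3$. For each integer $\ell\ge0$, choose $h_\ell:\mathcal X\times[W_0]\to\{0,1\}^{\ell+b}$ uniformly at random. Write
$$\Gamma_\ell(A)=\{(s,h_\ell(x,s)):x\in A,\ s\in[W_0]\}.$$

Let $1\le|A|=q\le2^\ell$, and expose these $qW_0$ pairs one at a time. Each repeats an earlier pair with conditional probability at most $2^{-b}$. The probability of at least $\epsilon qW_0$ repeats is therefore at most
$$\binom{qW_0}{\epsilon qW_0}2^{-b\epsilon qW_0}\le\Big(\frac e8\Big)^{\epsilon qW_0}\le(4N)^{-q}.$$
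Since $\sum_{q\ge1}N^q(4N)^{-q}<1$, we can fix $h_\ell$ so that
$$|\Gamma_\ell(A)|\ge(1-\epsilon)W_0|A|\quad\text{whenever }|A|\le2^\ell.$$

The set $A_\ell=\{x:Q(x)\ge2^{-\ell}\}$ has at most $2^\ell$ elements. By Hall's theorem, the decoder can assign to its elements pairwise disjoint sets $B_x\subseteq\Gamma_\ell(\{x\})$, each of size $(1-\epsilon)W_0$.

The encoder forms a uniform $s\in[W_0]$ from the common bits and from $(\log W_0-\rho)^+$ private bits, which it transmits. It then sends $h_\ell(x,s)$ with $\ell=\lceil\log(1/P(x))+\Delta\rceil$.

The decoder reads $\ell$ from the length and outputs the symbol whose set contains $(s,h_\ell(x,s))$, if there is one. Since $x\in A_\ell$, it is correct with probability at least $1-\epsilon$. The redundancy is at most $\Delta+1+b+(\log W_0-\rho)^+$, which gives the claim. ∎

### C. Theorem 4

*i)* The negative part of $\log(P(X)/Q(X))$ has mean less than one, so its positive part has mean at most $6$. By Markov's inequality, $P(X)\le2^{12/\epsilon}Q(X)$ except with probability $\epsilon/2$.

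As in [9], send $\lceil\log(1/P(x))+12/\epsilon+\log(2/\epsilon)\rceil$ bits of a common random hash of $x$. Decode to the most $Q$-likely symbol with that hash. At most $1/Q(x)$ symbols are at least as likely as $x$, so a union bound adds at most $\epsilon/2$ to the error.

*ii)* Repeat the proof of Theorem 2 with $J=2$, $M=1$ and $a=1/16$. Now $L\ge\min\{\Delta,\eta\}-O(\log\Delta)$. If $L\le0$, the claim is trivial because redundancy is nonnegative.

Each pair $(P,Q)$ obtained from a test triple has $\mathcal D(P\|Q)\le5$. Indeed, $x$ contributes at most $\log(1/a)=4$, and the symbol $0$ contributes a negative amount. The other symbols have total $P$-mass at most $1/\Delta$, so they contribute at most $1$. Thus (3) holds and Lemma 1 applies. ∎

### D. Theorem 5

The upper bound is proved in Appendix C. For the lower bound, take
$$a=2^{-\Delta},\qquad J=\lfloor2^\Delta/(8\Delta^4)\rfloor,\qquad M=\lfloor2^\Delta/(4\Delta)\rfloor.$$
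Then (1) holds and $L\ge2\Delta+\min\{\Delta,(\eta-\Delta)^+\}-O(\log\Delta)$.

Let $(x,P,Z)$ and $(x',P',Z)$ be test triples with the same $Z$. On $\mathcal X'$, the vectors $P$ and $P'$ are $2\Delta$-close, so $Q=2^{-\Delta}\max\{P,P'\}$ is $\Delta$-close to both. Its mass is at most $2^{1-\Delta}$. Placing the remaining mass on $0$ gives a distribution that is $\Delta$-close to both $P$ and $P'$.

The decoder with this prior makes no error. Hence, if $x\ne x'$ and $s$ has positive probability, no string can be output with positive probability on both $(P,x,s)$ and $(P',x',s)$.

We may therefore define $\psi(Z,y,s)$ as the unique $x$ such that some test triple $(x,P,Z)$ produces $y$ with positive probability under seed $s$. If there is no such $x$, define it arbitrarily. This map satisfies (3) with $\epsilon=0$, and Lemma 1 applies. ∎

### E. Corollary 2

For i), use Theorems 3 and 1 on $\mathcal X^n$ with $\Delta=n\delta$ and $\epsilon=1/n$. For finite $\mathcal X$, the deficit is $\eta\le\log(n\log|\mathcal X|)=o(n)$.

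For ii), restrict both priors to the constant sequences $(x,\dots,x)$, and let the decoder output the most frequent symbol of its reconstruction. If the worst-case distortion is $d_n$, Markov's inequality shows that this is a code on $\mathcal X$ with error at most $2d_n$. Theorem 2 gives
$$nr_n\ge(1-2d_n)\,2n\delta-O(\log(n\delta)).$$
Divide by $n$ and let $n\to\infty$. ∎

### F. Proof of Lemma 1

We show that, for every encoder and every map $\psi$, some test triple satisfies
$$\Pr\big[\,|Y|<L,\ \psi(Z,Y,S)=x\,\big]\le\frac1J+O(1/\Delta).\tag{4}$$
This implies the lemma. For that triple, (3) and (4) give
$$P(x)\Pr[|Y|\ge L]\ge1-\epsilon-1/J-O(1/\Delta).$$
Multiply by $L\le3\Delta$ and subtract $H(P)\le8$.

It suffices to prove (4) for finite $N$. If $N=\infty$, condition the seed on a finite set of probability at least $1-1/\Delta$. Then pass to a finite subalphabet, large enough that the standing assumption holds and $2^\eta\ge M2^\Delta$. This preserves $L$ and changes the probability in (4) by at most $1/\Delta$.

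So let $N$ be finite. Let the seed take $W\le2^\rho$ values, with positive probabilities $\sigma(s)$. Call a string *short* if its length is less than $L$. There are $K=2^L-1$ short strings.

#### 1) Random perturbations

Put $\phi=16m2^{-\Delta}$ and $c=2^{\Delta-3}$. By (1),
$$2\Delta^4\phi\le1/\Delta,\qquad J\Delta^4\phi\le2m.\tag{5}$$
For an integer $D\ge2$, set
$$\tau=c^{-D}/4,\qquad k=\lfloor\Delta^3/\tau\rfloor,\qquad\beta=k\,2^{-\Delta(D-1)}.$$
Since $\beta\le4\Delta^32^\Delta8^{-D}$, we can fix $D$ so large that $N\beta^\theta\le\phi$.

A *label* is a nonnegative vector $u$ on $\mathcal X'$ with $\Phi(u)\le\phi$, whose entries are integer multiples of $2^{-\Delta}\beta$. The set $\mathcal U$ of labels is finite, and all their entries are at most one.

A *particle* is either a blank $*$ or a pair $(d,u)$, with level $0\le d<D$ and label $u\in\mathcal U$. The *cloud* of a list $\xi$ of particles is the vector
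$$C(\xi)=\beta\mathbf 1+\sum_{(d,u)\text{ in }\xi}2^{-\Delta d}u.$$

Given a law $\nu$ on $\mathcal U$, generate a *coupled pair* of particles as follows.

- Draw a pair of levels. For each $0\le d<D$, the pairs $(d,d+1)$ and $(d+1,d)$ have probability $\tau c^d$ each.
- Give the remaining probability to $(D,D)$. It is at least $1-1/c$.
- Independently draw one label from $\nu$, and attach it to both levels.
- Replace any particle of level $D$ by $*$.

Both particles have the same law, denoted $\pi_\nu$. The probability $\pi(d)$ of level $d$ satisfies
$$\pi(0)=\tau,\qquad\tau c^d\le\pi(d)\le2\tau c^d\quad(0\le d<D).\tag{6}$$

**Lemma 2.** *Let the lists $\xi,\xi'$ be formed from $k$ independent coupled pairs. Then:*

*a) $C(\xi)$ and $C(\xi')$ are always $\Delta$-close.*

*b) $\mathbb E\Phi(C(\xi))=\mathbb E\Phi(C(\xi'))\le3\Delta^3\phi$.*

*c) For all real functions $f,g$, and with $\lambda=9\cdot2^{-\Delta/2}$,*
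$$\operatorname{Cov}(f(\xi),g(\xi'))\le\lambda\sqrt{\mathbb Ef(\xi)^2\;\mathbb Eg(\xi')^2}.$$

Appendix A gives the proof.

#### 2) A law that is stable under insertions

For $x\in\mathcal X'$ and a list $\xi$ with $|C(\xi)|\le1/\Delta$, define a distribution $P_{x,\xi}$. It equals
$$(1-2/\Delta)\mathbf 1_{\{x\}}+C(\xi)$$
on $\mathcal X'$, and has its remaining mass on $0$.

The *truncated codeword* $\bar Y$ of $(x,\xi)$ is the encoder's output on $(P_{x,\xi},x,S)$, if that output is short. If it is not short, or if $|C(\xi)|>1/\Delta$, put $\bar Y=\perp$.

Since $JM\le\sqrt N/32$, we can choose $J\lceil\sqrt N\rceil$ disjoint *blocks* $\{x_{j,1},\dots,x_{j,M}\}$ in $\mathcal X'$.

Fix a block $j$ and a law $\nu$. Let $\iota$ be uniform on $[M]$, and let $\xi$ consist of $k+1$ independent particles of law $\pi_\nu$. These choices are independent of each other and of $S$. Let $\bar Y$ be the truncated codeword of $(x_{j,\iota},\xi)$.

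Write $\alpha_j^\nu$ for the law of $(\iota,S,\bar Y)$. Write $\alpha^\nu_{j,u}$ for its law when the first particle is replaced by $(0,u)$.

**Lemma 3.** *For every block $j$ there is a law $\nu_j$ such that*
$$\max_{u\in\mathcal U}\big\|\alpha_{j,u}^{\nu_j}-\alpha_j^{\nu_j}\big\|_{\rm TV}\le2/\Delta.$$

Appendix B gives the proof. Fix these laws and drop the superscripts. The maximum over $u$ is essential, because the inserted label will depend on the laws of other blocks.

#### 3) Blocks with similar codeword laws

This step counts quantized distributions, as in converses for identification [16].

Let $\vartheta=JM/(\Delta K)$. For each block, round down to multiples of $\vartheta$ the conditional probabilities $\alpha_j(y\mid i,s)$ of all short strings $y$. Call the resulting array the *type* of the block.

For each $(i,s)$ there are at most $(K+1)^{\lfloor1/\vartheta\rfloor}$ possible rounded vectors. By (2), one of two cases holds.

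- If $2^\eta\le M$, then $K\le JM/(8\Delta^2)$. Hence $\vartheta>1$, and there is only one type.
- If $2^\eta>M$, then $\eta>0$ and $KW\le J\log N/(8\Delta^2)$. The logarithm of the number of types is then at most
$$\frac{MWL}{\vartheta}\le\frac{3\Delta^2KW}{J}\le\frac12\log N.$$

In either case, some $J$ blocks have the same type $\bar\alpha$. Number them $1,\dots,J$. For these blocks and all short $y$,
$$\alpha_j(y\mid i,s)\le\bar\alpha(y\mid i,s)+\vartheta,\qquad\sum_y\bar\alpha(y\mid i,s)\le1.\tag{7}$$

#### 4) A random test triple

Independently for each $j\in[J]$, draw lists $(\xi_j,\xi_j')$ of $k$ coupled pairs with label law $\nu_j$. Let $A$ be the union of the $J$ blocks, and set
$$Z=a\mathbf 1_A+\sum_{j=1}^JC(\xi'_j),\qquad V_j=Z-C(\xi_j').$$
The vector $V_j$ is independent of $(\xi_j,\xi_j')$. Also $V_j\ge\beta\mathbf 1$, because $J\ge2$.

Round each entry of $2^{-\Delta}V_j$ up to a multiple of $2^{-\Delta}\beta$. The result $\tilde u_j$ satisfies
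$$2^{-\Delta}V_j\le\tilde u_j\le2^{1-\Delta}V_j.\tag{8}$$
Put $u_j=\tilde u_j$ if $\tilde u_j\in\mathcal U$, and $u_j=0$ otherwise.

Now choose $(j,i)$ uniformly and independently from $[J]\times[M]$. Let $x=x_{j,i}$, and let $\xi$ be the list $\xi_j$ preceded by $(0,u_j)$. Thus $C(\xi)=u_j+C(\xi_j)$.

Call the outcome *good* if
$$\Phi(C(\xi_j))\le\Delta^4\phi,\qquad\sum_{j'=1}^J\Phi(C(\xi_{j'}'))\le J\Delta^4\phi.$$
By Lemma 2b and Markov's inequality, this has probability at least $1-6/\Delta$. We check that every good outcome gives a test triple $(x,P,Z)$ with $P=P_{x,\xi}$.

*Conditions on $Z$.* Clearly $Z(x)\ge a$. By (5),
$$\Phi(Z)\le JMa^\theta+J\Delta^4\phi\le4m.$$
With (8), this gives $\Phi(\tilde u_j)\le4\cdot2^{-\Delta}\cdot4m=\phi$. Hence $u_j=\tilde u_j$.

*Conditions on $P$.* By (5), $\Phi(C(\xi))\le2\Delta^4\phi\le1/\Delta$. So $P$ is defined, $P(x)\ge1-2/\Delta$, and $P(0)\in[1/\Delta,2/\Delta]$. Moreover,
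$$\Phi(P)\le1+1/\Delta+2P(0)\le1+5/\Delta.$$
This gives $H(P)\le\Delta\log(1+5/\Delta)\le8$.

*Closeness.* On $\mathcal X'$, Lemma 2a and (8) give
$$P\ge2^{-\Delta}V_j+2^{-\Delta}C(\xi_j')=2^{-\Delta}Z.$$
They also give
$$P\le(1-2/\Delta)\mathbf 1_{\{x\}}+2^{1-\Delta}V_j+2^\Delta C(\xi_j')\le2^\Delta Z.$$
The last inequality uses $V_j(x)\ge2^{-\Delta}$, which implies $(2^\Delta-2^{1-\Delta})V_j(x)\ge1-2/\Delta$.

#### 5) The probability of correct decoding

Let $\bar Y$ be the truncated codeword of $(x,\xi)$. Let $p$ be the probability, over all the random choices, that $\bar Y\ne\perp$ and $\psi(Z,\bar Y,S)=x$. Below, sums over $y$ run over short strings.

Condition on $j$, $i$, $S=s$ and the lists of the blocks other than $j$. This fixes $V_j$ and $u_j$. Define
$$f_y(\xi_j)=\Pr[\bar Y=y\mid\xi_j],\qquad g_y(\xi_j')=\mathbf 1\{\psi(Z,y,s)=x_{j,i}\}.$$
The conditional probability of success is $\sum_y\mathbb E[f_yg_y]$. Also $\sum_yf_y^2\le1$ and $\mathbb Ef_y=\alpha_{j,u_j}(y\mid i,s)$. Lemma 2c and the Cauchy–Schwarz inequality give
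$$\sum_y\mathbb E[f_yg_y]\le\sum_y\alpha_{j,u_j}(y\mid i,s)\,\mathbb Eg_y+\lambda\Big(\mathbb E\sum_yg_y\Big)^{1/2}.\tag{9}$$

We average (9) over the conditioning. For each $(Z,s)$, every short string is decoded to at most one of the $JM$ symbols $x_{j,i}$. By Jensen's inequality and (2), the last term averages to at most
$$\lambda\sqrt{K/(JM)}\le\frac9{\sqrt8\,\Delta}\le\frac4\Delta.$$

For the first term, average over $(i,s)$ while $j$ and the other blocks' lists stay fixed. Since $\mathbb Eg_y\in[0,1]$, Lemma 3 lets us replace $\alpha_{j,u_j}$ by $\alpha_j$ at a cost of $2/\Delta$. Averaging over everything else and using (7),
$$p\le\frac6\Delta+\frac1{JM}\sum_{j,i,s,y}\sigma(s)\big(\bar\alpha(y\mid i,s)+\vartheta\big)\Pr[\psi(Z,y,s)=x_{j,i}].$$

For each $(y,s)$, the probabilities in this sum add up to at most one over $(j,i)$. So the terms with $\vartheta$ contribute at most $\vartheta K/(JM)=1/\Delta$. For the terms with $\bar\alpha$, which does not depend on $j$, sum over $j$ first and then use (7). They contribute at most $1/J$. Therefore
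$$p\le\frac1J+\frac7\Delta.$$

Some good outcome thus has conditional success probability at most $p/(1-6/\Delta)\le1/J+O(1/\Delta)$. Its test triple satisfies (4). ∎

## Appendix: Supporting Results

### A. Proof of Lemma 2

*a)* If neither particle of a pair is blank, their contributions are $\Delta$-close. A particle whose partner is blank is either blank itself or has level $D-1$. Together, such particles contribute at most $k2^{-\Delta(D-1)}=\beta$ to each coordinate. Hence
$$C(\xi)\le2^\Delta\big(C(\xi')-\beta\mathbf 1\big)+2\beta\mathbf 1\le2^\Delta C(\xi').$$
The reverse inequality follows by symmetry.

*b)* We have $c\,2^{-\Delta\theta}=1/4$ and $k\tau\le\Delta^3$. Subadditivity and (6) give
$$\mathbb E\Phi(C(\xi))\le N\beta^\theta+2\Delta^3\phi\sum_{d\ge0}4^{-d}\le3\Delta^3\phi.$$

*c)* The maximal correlation of a pair of random variables is the supremum of the correlation coefficient over nonconstant functions of each. By Witsenhausen's theorem [17], $k$ independent copies of a pair have the same maximal correlation as one copy. It therefore suffices to treat one coupled pair.

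Subtract constants so that $f(*)=g(*)=0$, and let $\|\cdot\|$ be the norm of $L^2(\pi_\nu)$. For $d\le D-2$, (6) gives
$$\tau c^d\le c^{-1/2}\sqrt{\pi(d)\pi(d+1)}.$$
The two particles share their label, so Cauchy–Schwarz yields $|\mathbb E[fg]|\le2c^{-1/2}\|f\|\|g\|$.

A particle is nonblank with probability at most $1/c$. Hence $|\mathbb Ef|\le c^{-1/2}\|f\|$ and $\operatorname{Var}f\ge(1-1/c)\|f\|^2$, and likewise for $g$. The correlation coefficient is thus at most
$$\frac{2c^{-1/2}+c^{-1}}{1-c^{-1}}\le3c^{-1/2}\le\lambda.$$
Bounding variances by second moments gives the claim. ∎

### B. Proof of Lemma 3

Fix $j$, and put
$$F_u(\nu)=\|\alpha_{j,u}^\nu-\alpha_j^\nu\|_{\rm TV},\qquad\bar F(\nu)=\sum_u\nu(u)F_u(\nu).$$
Both laws are polynomial in $\nu$, so these functions are continuous. No regularity of the encoder is needed.

We first bound the average $\bar F$, using the information argument familiar from parallel repetition [18]. Denote the particles by $\zeta_0,\dots,\zeta_k$, and let $O=(\iota,S,\bar Y)$. The particles are independent, enter symmetrically, and are independent of $(\iota,S)$. Therefore
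$$(k+1)I(\zeta_0;O)\le I(\zeta_0,\dots,\zeta_k;O)\le\log(K+1)\le3\Delta.$$
Keeping only the level-zero values of $\zeta_0$ gives
$$I(\zeta_0;O)\ge\tau\sum_u\nu(u)\,\mathcal D(\alpha_{j,u}^\nu\|\alpha_j^\nu).$$
Since $(k+1)\tau\ge\Delta^3$, the last sum is at most $3/\Delta^2$. Pinsker's and Jensen's inequalities give $\bar F(\nu)\le2/\Delta$ for every $\nu$.

To pass from the average to the maximum, we use Nash's map [19]:
$$\nu(u)\longmapsto\frac{\nu(u)+(F_u(\nu)-\bar F(\nu))^+}{1+\Sigma(\nu)},\qquad\Sigma(\nu)=\sum_{u'}(F_{u'}(\nu)-\bar F(\nu))^+.$$
It is a continuous self-map of a finite-dimensional simplex, so it has a fixed point $\nu_j$. At this point,
$$\nu_j(u)\,\Sigma=(F_u-\bar F)^+\quad\text{for all }u.$$
If $\Sigma>0$, every $u$ in the support of $\nu_j$ has $F_u>\bar F$, which is impossible for an average. Hence $\Sigma=0$, and $F_u\le\bar F\le2/\Delta$ for all $u\in\mathcal U$. ∎

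### C. The Upper Bound in Theorem 5

We reduce the seed of the code in [7]. Let $W_0$ be the least power of two with $W_0\ge2^{2\Delta}\log N$. Choose independent uniform infinite binary strings $h(x,s)$, for $x\in\mathcal X$ and $s\in[W_0]$.

For $x\in B\subseteq\mathcal X$, let $w(x,s,B)$ be the least integer $t\ge0$ such that no other member of $B$ shares the first $\lceil\log|B|\rceil+t$ bits of $h(x,s)$ under seed $s$. We claim that $h$ can be fixed so that, for all nonempty $A\subseteq B$,
$$\sum_{x\in A}\sum_sw(x,s,B)\le12|A|W_0+4|B|\log(8N).\tag{10}$$

Order $B$ with $B\setminus A$ first. Define $w'$ like $w$, but comparing $x$ only with earlier members. In any class of at least two members sharing a prefix, at least half of those in $A$ have an earlier classmate. Summing over prefix lengths gives $\sum w\le2\sum w'$, with both sums over $A\times[W_0]$.

Given all earlier strings, $\Pr[w'\ge t]\le2^{1-t}$ for $t\ge1$. So the conditional mean of $2^{w'/2}$ is at most $8$. By Markov's inequality, (10) fails with probability at most $(8N)^{-|B|}$. There are at most $(2N)^q$ pairs $(A,B)$ with $|B|=q$, and a union bound proves the claim.

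For $j\ge0$, let
$$A_j=\{x:2^{-j-1}<P(x)\le2^{-j}\},\qquad B_j=\{x:P(x)\ge2^{-j-1-2\Delta}\}.$$
For $x\in A_j$, the encoder sends the first $\lceil\log|B_j|\rceil+w(x,s,B_j)$ bits of $h(x,s)$. As in Section VII-B, it also draws and sends any missing bits of $s$.

The decoder outputs the most $Q$-likely symbol with this prefix. Every other such symbol lies outside $B_j$, so it has smaller $Q$-probability than $x$. There is no error.

The terms $\lceil\log|B_j|\rceil$ contribute at most $H(P)+2\Delta+2$ to the expected length. Also $\sum_j2^{-j}|A_j|\le2$ and $\sum_j2^{-j}|B_j|\le2^{2\Delta+2}$. By (10), the terms $w$ contribute at most
$$24+\frac{16\cdot2^{2\Delta}\log(8N)}{W_0}=O(1).$$
Adding the $(\log W_0-\rho)^+$ transmitted seed bits completes the proof. ∎

## References

[1] L. D. Davisson, "Universal noiseless coding," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[2] J. C. Kieffer, "A unified approach to weak universal source coding," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

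[3] L. Györfi, I. Páli, and E. C. van der Meulen, "There is no universal source code for an infinite source alphabet," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[4] S. Boucheron, A. Garivier, and E. Gassiat, "Coding on countably infinite alphabets," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] T. S. Han, "Weak variable-length source coding," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[6] J. F. Silva and P. Piantanida, "Universal weak variable-length source coding on countably infinite alphabets," *IEEE Trans. Inf. Theory*, vol. 66, 2020. arXiv:1708.08103.

[7] B. Juba, A. T. Kalai, S. Khanna, and M. Sudan, "Compression without a common prior: an information-theoretic justification for ambiguity in language," in *Proc. Innovations in Computer Science*, 2011.

[8] A. Adler and J. Tang, "Synchronizing probabilities in model-driven lossless compression," arXiv:2601.10678, 2026.

[9] M. Braverman and B. Juba, "The price of uncertain priors in source coding," *IEEE Trans. Inf. Theory*, vol. 65, 2019. arXiv:1811.08976.

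[10] M. Braverman and A. Rao, "Information equals amortized communication," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[11] E. Haramaty and M. Sudan, "Deterministic compression with uncertain priors," *Algorithmica*, vol. 76, 2016. arXiv:1211.5718.

[12] N. Golowich, "Coloring chains for compression with uncertain priors," arXiv:1707.03132, 2017.

[13] B. Bauwens and M. Zimand, "Universal almost optimal compression and Slepian-Wolf coding in probabilistic polynomial time," arXiv:1911.04268, 2019.

[14] C. L. Canonne, V. Guruswami, R. Meka, and M. Sudan, "Communication with imperfectly shared randomness," arXiv:1411.3603, 2014.

[15] B. Ghazi and M. Sudan, "The power of shared randomness in uncertain communication," arXiv:1705.01082, 2017.

[16] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[17] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.*, vol. 28, 1975.

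[18] R. Raz, "A parallel repetition theorem," *SIAM J. Comput.*, vol. 27, 1998.

[19] J. Nash, "Non-cooperative games," *Ann. of Math.*, vol. 54, 1951.
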